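\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\newtheorem{re}[tw]{Remark}
\newtheorem{assumpt}[tw]{Assumptions}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{On monoidal equivalence and approximation properties\\ of discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
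\maketitle

\begin{abstract}
Two monoidally equivalent compact matrix quantum groups are constructed, one from the `ax+b' subgroup of $PGL_2$ over a local field and one from a lattice. The dual of the first is amenable, while the dual of the second is not weakly amenable and does not have the Haagerup property. Hence neither of these two properties is an invariant of monoidal equivalence.
\end{abstract}

\section{Introduction}

Our aim is to decide whether the Haagerup property and weak amenability of discrete quantum groups are preserved by monoidal equivalence. For both properties the answer is no.

\begin{tw}\label{main}
Let $n>1$ be a prime power. There are monoidally equivalent compact matrix quantum groups $\G_A$ and $\G_\Lambda$, with fundamental representations of dimensions $2n$ and $n^2+1$ respectively, such that:
\begin{enumerate}
\item[a)] $\G_A$ is coamenable. In particular its dual is amenable, has the Haagerup property and is weakly amenable with constant $1$.
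\item[b)] $\G_\Lambda$ is of Kac type. Its dual does not have the Haagerup property and is not weakly amenable. Moreover $L^\infty(\G_\Lambda)$ has neither the Haagerup property nor the weak$^*$ completely bounded approximation property.
\end{enumerate}
\end{tw}

The examples {\em do not decide} the same question for the approximation property (AP) of \cite{DKV} or for property (T).

Monoidal equivalence \cite{BDRV} is a principal tool for proving approximation properties of free quantum groups. It is known not to preserve amenability, since $O_N^+$, $N\geq 3$, is equivalent to some $SU_q(2)$. In that example, however, both duals have the Haagerup property and are weakly amenable \cite{DFY}. The {\em central} versions of these two properties depend only on the representation category \cite{Fr,DFY,PV}, and in the Kac case they coincide with the ordinary ones (see \cite{Br}). So both properties pass from a quantum group of Kac type to every quantum group equivalent to it.

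Outside the Kac case the central versions are stronger. Arano \cite{Ar} showed that the dual of $SU_q(3)$, although amenable, has central property (T). A counterexample to invariance needs more, namely a second quantum group with the same category for which the ordinary property fails. To our knowledge no such pair was known.

The idea of the construction comes from Stachura's description of the quantum `ax+b' group \cite{St}. There a subgroup of a group has two complements, one global and one defined on a dense open set. Each complement gives a comultiplication on the same $C^*$-algebra, and the two comultiplications differ by a twist. We apply this to a compact open subgroup $K$ of $G=PGL_2(\F_q((t)))$, where $q=n^2$. One complement is a lattice $\Lambda$. The other should be the `ax+b' group $A$, which satisfies $G=AK$ but meets $K$ in an infinite group. We repair this by letting $A$ act on an infinite chain of matrix algebras. The resulting twist changes the dimensions of representations, and this allows it to change the approximation properties.

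The repair is an infinite analogue of the nondegenerate cocycle on the intersection of two subgroups in Ostrik's description of fibre functors for finite groups \cite{Os}. It uses an ergodic action of full multiplicity in the sense of Wassermann \cite{Wa}. The choice of $A$ is suggested by the Poisson boundary of Neshveyev and Yamashita \cite{NY}.

The common category of the two quantum groups was studied by Arano and Vaes \cite{AV}, who characterized its central approximation properties in terms of measures on $G$. The quantum group $\G_\Lambda$ is a compact bicrossed product \cite{FMP,VV}. Part b) is therefore essentially known, and we include a direct proof based on the rigidity argument of Ioana and Shalom \cite{Io,IS}. The new point is that the same category is realized by a coamenable quantum group.

We now fix the terminology (see \cite{NT,Br}). A {\em fibre functor} on a rigid $C^*$-tensor category is a $*$-functor $\cF$ into finite dimensional Hilbert spaces, with $\cF(\one)=\C$, together with natural, associative and unital unitaries
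$$J:\cF(X)\otimes\cF(Y)\to\cF(X\otimes Y).$$
It defines a compact quantum group $\G$ with Hopf $*$-algebra $\Pol(\G)$, Haar state $h$ and von Neumann algebra $L^\infty(\G)$. Quantum groups defined by two fibre functors on one category are {\em monoidally equivalent}.

The dual of $\G$ has the {\em Haagerup property} if the counit of $\Pol(\G)$ is a pointwise limit of states whose Fourier transforms vanish at infinity. It is {\em weakly amenable} if the counit is a pointwise limit of functionals with finitely supported Fourier transforms whose convolution operators on $L^\infty(\G)$ are uniformly completely bounded.

A von Neumann algebra with a faithful normal tracial state $\tau$ has the {\em Haagerup property} if its identity map is a pointwise $\|\cdot\|_2$-limit of normal, unital, $\tau$-preserving completely positive maps that are compact on $L^2$. It has the {\em weak$^*$ completely bounded approximation property} (W$^*$CBAP) if its identity map is a pointwise weak$^*$ limit of uniformly completely bounded normal maps of finite rank.

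Section 2 introduces the groups and the category. Section 3 attaches a fibre functor to a generalized complement, and Section 4 applies this to the `ax+b' group. In Section 5 we identify the von Neumann algebra of $\G_\Lambda$, and in Section 6 we complete the proof. The results on quantum groups and von Neumann algebras that we use without proof are stated in the Appendix as (A1)--(A5).

\section{Setup}

Fix a prime power $n>1$ and put
$$q:=n^2,\quad F:=\F_q((t)),\quad \cO:=\F_q[[t]],\quad G:=PGL_2(F),\quad K:=PGL_2(\cO).$$
The group $G$ is unimodular. The set $T:=G/K$ is the vertex set of the Bruhat--Tits tree, which is regular of degree $q+1$ \cite{Se}. The group $K$ is the stabilizer of the base vertex $o$ and is transitive on its neighbours. Let $T_r$ be the ball of radius $r$ around $o$, and let $K_r$ be the finite group of automorphisms of $T_r$ induced by $K$. Then $K=\varprojlim K_r$.

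\medskip\noindent{\em The `ax+b' group.} Let
$$A:=\{z\mapsto t^kz+b\;:\;k\in\Z,\ b\in F\}\subset G.$$
This closed subgroup is transitive on $T$. Assigning the ball $b+t^k\cO$ to the coset of $z\mapsto t^kz+b$ identifies $T$ with the set of balls in $F$. Put $\ell(b+t^k\cO):=k$. A vertex $x$ has one neighbour of level $\ell(x)-1$ and $q$ neighbours of level $\ell(x)+1$. Its stabilizer in $A$ is the group of translations
\begin{equation}\label{stab}
A_x=t^{\ell(x)}\cO .
\end{equation}

\noindent{\em The lattice.} The involution $z\mapsto t/z$ exchanges $o$ with its neighbour $t\cO$. Conjugating by elements of $K$, we choose for every neighbour $y$ of $o$ an involution $s_y\in G$ with $s_yo=y$. Let $\Lambda$ be the group generated by these $q+1$ involutions. The assignment
$$s_{y_1}\cdots s_{y_k}\ \longmapsto\ (o,\ s_{y_1}o,\ s_{y_1}s_{y_2}o,\ \dots,\ s_{y_1}\cdots s_{y_k}o)$$
is a bijection from words with $y_i\neq y_{i+1}$ onto paths without backtracking that start at $o$. Hence $\Lambda$ is simply transitive on $T$, that is,
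$$G=\Lambda K=K\Lambda,\qquad \Lambda\cap K=\{e\}.$$

\noindent{\em The category.} An object $X$ of $\cC$ is a family of finite dimensional Hilbert spaces $X(x,y)$, $x,y\in T$, together with unitaries $g:X(x,y)\to X(gx,gy)$ that define an action of $G$. We require that $X(x,y)=0$ when the distance from $x$ to $y$ is large enough, and that the stabilizer of $(x,y)$ acts on $X(x,y)$ with open kernel. Morphisms are equivariant families of linear maps. The tensor product and the conjugate are
$$(X\otimes Y)(x,z):=\bigoplus_{y}X(x,y)\otimes Y(y,z),\qquad \overline X(x,y):=\overline{X(y,x)} .$$
This is a rigid $C^*$-tensor category with simple unit \cite{AV}, and $\Mor(\one,X)=X(o,o)^K$.

An irreducible object is supported on the $G$-orbit of a single pair $(o,y)$. It is determined by an irreducible representation of the stabilizer of this pair. In particular, a continuous finite dimensional unitary representation $\rho$ of $K$ defines an object $X_\rho$ supported on the diagonal, and $X_\rho\otimes X_{\rho'}\cong X_{\rho\otimes\rho'}$.

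Let $S$ be the object with $S(x,y)=\C$ for adjacent $x,y$ and $S(x,y)=0$ otherwise, $G$ acting by identity maps. It is self-conjugate. The paths of length $k$ from $x$ to $y$ form a basis of $S^{\otimes k}(x,y)$.

\begin{lem}\label{gen}
Every irreducible object of $\cC$ is contained in a tensor power of $S$.
\end{lem}
\pf The paths that go from $o$ to a vertex at distance $r$ and return span a faithful representation $\rho_r$ of $K_r$, and $X_{\rho_r}\subset S^{\otimes 2r}$. Every irreducible representation of $K_r$ occurs in a tensor power of $\rho_r$. This proves the claim for objects supported on the diagonal.

Now let $X$ be irreducible with $X(o,y)\neq 0$, and let $d$ be the distance from $o$ to $y$. Choose an irreducible representation $\rho$ of $K$ whose restriction to the stabilizer of $y$ contains $X(o,y)$. There is exactly one path of length $d$ from $o$ to $y$, so $(X_\rho\otimes S^{\otimes d})(o,y)$ is this restriction. Therefore $X\subset X_\rho\otimes S^{\otimes d}$.\done

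\begin{lem}\label{growth}
Let $N_k:=\dim\Mor(\one,S^{\otimes k})$. Then $N_k=0$ for odd $k$, and $\lim_k N_{2k}^{1/2k}=2\sqrt q$.
\end{lem}
\pf The number $N_k$ counts $K$-orbits of closed paths of length $k$ based at $o$. There are no such paths for odd $k$. Let $a$ and $a_r$ be the adjacency operators of $T$ and $T_r$. An orbit of paths contained in $T_r$ has at most $|K_r|$ elements, so
$$|K_r|^{-1}\langle\delta_o,a_r^{2k}\delta_o\rangle\ \leq\ N_{2k}\ \leq\ \langle\delta_o,a^{2k}\delta_o\rangle\ \leq\ \|a\|^{2k}.$$
By the Perron--Frobenius theorem, the $2k$-th root of the left hand side tends to $\|a_r\|$. The operators $a_r$ are compressions of $a$ and converge to it strongly, so $\|a_r\|\to\|a\|$. Finally, $\|a\|=2\sqrt q$ \cite{Ke}.\done

We thus have two subgroups $\Lambda$ and $A$ that are transitive on $G/K$, of which only the first is a complement to $K$. The next section treats both in the same way.

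\section{The twist}

For a profinite group $L$, let $C^\infty(L)$ be its regular representation on locally constant functions. For a subgroup $H\subset G$, we write $H_x$ for the stabilizer of $x\in T$ and put $H_{xy}:=H_x\cap H_y$.

\begin{assumpt}\label{zal}\hfill
\begin{enumerate}
\item $H$ is a closed subgroup of $G$ that is transitive on $T$.
\item $\cN$ is a $*$-algebra of operators on a Hilbert space, and $H$ acts on $\cN$ by $*$-automorphisms. There are projections $p_x\in\cN$, $x\in T$, with $g(p_x)=p_{gx}$ for $g\in H$.
\item There is a function $\mu:T\times T\to(0,\infty)$ with $\mu(x,y)\mu(y,z)=\mu(x,z)$ such that, for all $x,y$, the representation of $H_{xy}$ on $p_x\cN p_y$ is a direct sum of
$$[H_x:H_{xy}]\,\mu(x,y)$$
copies of $C^\infty(H_{xy})$.
\end{enumerate}
\end{assumpt}

The number of copies is the dimension of the space of $H_{xy}$-fixed vectors, so $\mu$ is $H$-invariant. Since $\mu(x,x)=1$, we have $p_x\neq0$ and
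\begin{equation}\label{erg}
(p_x\cN p_x)^{H_x}=\C p_x .
\end{equation}

For $X\in\cC$, let $\cF_H(X)$ be the space of $H$-invariant families
$$\xi=(\xi_{xy})_{x,y\in T},\qquad \xi_{xy}\in X(x,y)\otimes p_x\cN p_y .$$
A morphism acts on the first tensor factor. We write $\xi_{xy}^*\xi'_{xy}\in p_y\cN p_y$ for the element obtained by taking the scalar product in $X(x,y)$ and multiplying in $\cN$. For $\eta\in\cF_H(Y)$, we write $\xi_{xy}\eta_{yz}\in X(x,y)\otimes Y(y,z)\otimes p_x\cN p_z$ for the element obtained by multiplying in $\cN$.

\begin{prop}\label{fibre}
Under Assumptions \ref{zal}, the formulae
\begin{equation}\label{str}
\langle\xi,\xi'\rangle\,p_y:=\sum_x\xi_{xy}^*\xi'_{xy},\qquad J(\xi\otimes\eta)_{xz}:=\sum_y\xi_{xy}\eta_{yz}
\end{equation}
make $\cF_H$ a fibre functor on $\cC$. For every $x\in T$,
\begin{equation}\label{dim}
\dim\cF_H(X)=\sum_y\mu(x,y)\dim X(x,y).
\end{equation}
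\end{prop}
\pf 1) {\em The scalar product.} Both sums in (\ref{str}) are finite. The first is $H_y$-invariant, so by (\ref{erg}) it is a multiple of $p_y$. The coefficient does not depend on $y$, because $H$ is transitive. For $\xi'=\xi$ every summand is a positive operator, and it vanishes only if $\xi_{xy}=0$. So we obtain a scalar product, and $\cF_H$ preserves adjoints of morphisms. By (\ref{erg}), $\cF_H(\one)$ is spanned by the unit vector $(p_x)_{x\in T}$.

2) {\em The dimension.} Fix $x$ and choose one vertex $y$ in each $H_x$-orbit. An invariant family is determined by its values $\xi_{xy}$ at these vertices. These values can be arbitrary $H_{xy}$-fixed vectors of $X(x,y)\otimes p_x\cN p_y$.

For a continuous finite dimensional representation $V$ of a profinite group $L$, one has $\dim(V\otimes C^\infty(L))^L=\dim V$. Hence the orbit of $y$ contributes
$$[H_x:H_{xy}]\,\mu(x,y)\dim X(x,y)$$
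to the dimension. The orbit has $[H_x:H_{xy}]$ elements, and (\ref{dim}) follows.

3) {\em $J$ is unitary.} The family $J(\xi\otimes\eta)$ is $H$-invariant. Terms with different $y$ lie in orthogonal summands of $(X\otimes Y)(x,z)$. Therefore
\begin{align*}
\langle J(\xi\otimes\eta),J(\xi'\otimes\eta')\rangle\,p_z
&=\sum_y\eta_{yz}^*\Big(\sum_x\xi_{xy}^*\xi'_{xy}\Big)\eta'_{yz}\\
&=\langle\xi,\xi'\rangle\sum_y\eta_{yz}^*\eta'_{yz}
=\langle\xi,\xi'\rangle\langle\eta,\eta'\rangle\,p_z ,
\end{align*}
so $J$ is an isometry. By (\ref{dim}) and the multiplicativity of $\mu$,
\begin{align*}
\dim\cF_H(X\otimes Y)&=\sum_y\mu(x,y)\dim X(x,y)\sum_z\mu(y,z)\dim Y(y,z)\\
&=\dim\cF_H(X)\,\dim\cF_H(Y).
\end{align*}
Hence $J$ is unitary.

4) {\em Coherence.} Naturality of $J$ is clear from (\ref{str}). It is associative because multiplication in $\cN$ is associative, and it is unital because $p_x\xi_{xy}=\xi_{xy}=\xi_{xy}p_y$.\done

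Let $\G_H$ be the compact quantum group defined by $\cF_H$, see (A1). All quantum groups obtained in this way are monoidally equivalent. By Lemma \ref{gen} they are compact matrix quantum groups, with a fundamental representation on $\cF_H(S)$.

Suppose that $H$ is simply transitive on $T$. Then Assumptions \ref{zal} hold with $\cN=\C$, $p_x=1$ and $\mu=1$. Let $g_y\in H$ be the element with $g_yo=y$. Restricting invariant families to the pairs $(o,y)$, we get
\begin{equation}\label{honest}
\cF_H(X)=\bigoplus_yX(o,y),\qquad J(\xi\otimes\eta)=\xi\otimes g_y\eta\quad\text{for }\xi\in X(o,y).
\end{equation}
This defines $\G_\Lambda$, and $\dim\cF_\Lambda(S)=n^2+1$. We denote by $P_y$ the projection onto $X(o,y)$ and by $\rho_X$ the natural representation of $K$ on the direct sum in (\ref{honest}).

\begin{re}\rm
If $H'$ is a second simply transitive subgroup, then (\ref{honest}) gives
$$J'^*J=\sum_yP_y\otimes\rho_Y\big({g'_y}^{-1}g_y\big).$$
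This is the twist of \cite[Section 3]{St} in the present setting. It relates two quantum groups of Kac type, so it cannot change the properties in Theorem \ref{main}. For that we need a complement with $\cN\neq\C$.
\end{re}

\section{`ax+b' as a complement}

Let $M:=B(\ell^2(\F_n))$, and let $E\in M$ be the projection onto $\C\delta_0$. Identify the additive group of $\F_q$ with $\F_n\times\F_n$, and fix a nontrivial character $\psi$ of $\F_n$. For $c=(c',c'')\in\F_q$ put
$$w(c)\delta_s:=\psi(c''s)\,\delta_{s+c'},\qquad \alpha_c:=\operatorname{Ad}w(c).$$
Then $\alpha$ is an action of $\F_q$ on $M$. The operators $w(c)$ form a basis of $M$ consisting of eigenvectors of $\alpha$, and each character of $\F_q$ occurs exactly once.

Consider the Hilbert space $\bigotimes_{j\in\Z}\ell^2(\F_n)$, the infinite tensor product being taken along $\delta_0$. Let $\cN$ be the $*$-algebra spanned by the operators
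$$\bigotimes_{j\in\Z}m_j,\qquad m_j\in M,\quad m_j=E\ \text{ for } j\ll0,\quad m_j=1\ \text{ for } j\gg0 .$$
A translation by $b=\sum_jb_jt^j\in F$ acts on $\cN$ by
$$\bigotimes_j m_j\ \longmapsto\ \bigotimes_j\alpha_{b_j}(m_j).$$
This is a well defined automorphism. Indeed, $b_j=0$ for $j\ll 0$, and on any finite subset of $\cN$ the map is implemented by a finite product of the unitaries $w(b_j)$.

Let the dilation $z\mapsto tz$ act by the shift that moves the $j$-th factor to place $j+1$. The shift conjugates the translation by $b$ into the translation by $tb$, so we obtain an action of $A$ on $\cN$. For $x=b+t^k\cO$ define
$$p_x:=\Big(\bigotimes_{j<k}\alpha_{b_j}(E)\Big)\otimes\Big(\bigotimes_{j\geq k}1\Big).$$
This projection depends only on $x$, and $g(p_x)=p_{gx}$ for $g\in A$.

\begin{lem}\label{check}
Assumptions \ref{zal} hold for $H=A$, with $\mu(x,y)=n^{\ell(x)-\ell(y)}$.
\end{lem}
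\pf Only the third condition remains to be checked. Let $m:=\max\{\ell(x),\ell(y)\}$. By (\ref{stab}),
$$A_{xy}=t^m\cO,\qquad [A_x:A_{xy}]=n^{2(m-\ell(x))}.$$
Write $\cN=\cN_{<m}\otimes\cN_{\geq m}$, an algebraic tensor product. Here $\cN_{<m}$ is spanned by the matrix units of the standard basis of $\bigotimes_{j<m}\ell^2(\F_n)$, and $\cN_{\geq m}$ is the algebraic infinite tensor product of the copies of $M$ with $j\geq m$.

The group $t^m\cO=\prod_{j\geq m}\F_q$ acts trivially on $\cN_{<m}$. In $\cN_{\geq m}$ each of its continuous characters occurs exactly once, so $\cN_{\geq m}\cong C^\infty(t^m\cO)$ as a representation.

We have $p_x=p\otimes1$ and $p_y=p'\otimes1$, where $p,p'\in\cN_{<m}$ are projections of ranks $n^{m-\ell(x)}$ and $n^{m-\ell(y)}$. Hence $p_x\cN p_y=p\cN_{<m}p'\otimes\cN_{\geq m}$ is a direct sum of
$$n^{m-\ell(x)}\,n^{m-\ell(y)}=[A_x:A_{xy}]\,n^{\ell(x)-\ell(y)}$$
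copies of $C^\infty(A_{xy})$.\done

Proposition \ref{fibre} now gives a compact matrix quantum group $\G_A$ that is monoidally equivalent to $\G_\Lambda$.

\begin{prop}\label{coam}
The fundamental representation of $\G_A$ has dimension $2n$, and $\G_A$ is coamenable.
\end{prop}
\pf The vertex $o$ has one neighbour of level $-1$ and $n^2$ neighbours of level $1$. By (\ref{dim}),
$$\dim\cF_A(S)=n+n^2\cdot n^{-1}=2n .$$
Let $\chi\in L^\infty(\G_A)$ be the character of the corresponding representation. It is selfadjoint because $S$ is self-conjugate, and $h(\chi^k)=N_k$.

The state $h$ is faithful on $L^\infty(\G_A)$, so the spectrum of $\chi$ is the support of its distribution. By Lemma \ref{growth}, this distribution is symmetric and $\|\chi\|=2\sqrt q=2n$. Thus $2n$ belongs to the spectrum of $\chi$, and $\G_A$ is coamenable by (A2).\done

\begin{re}\rm
Section 2 makes sense for any prime power $q$. By (A2) and Lemma \ref{growth}, a fibre functor $\cF$ on $\cC$ that defines a coamenable quantum group satisfies $\dim\cF(S)=2\sqrt q$. So such a functor exists if and only if $q$ is a square.
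\end{re}

\section{The von Neumann algebra and generators}

We turn to $\G_\Lambda$. For $k\in K$ and $\lambda\in\Lambda$ there is a unique decomposition
\begin{equation}\label{dec}
k\lambda=\lambda'\,(k\cdot\lambda),\qquad \lambda'\in\Lambda,\quad k\cdot\lambda\in K .
\end{equation}
The map $k\mapsto k\cdot\lambda$ is the right action of $\lambda$ on $\Lambda\backslash G\cong K$. It preserves the normalized Haar measure of $K$, because $G$ is unimodular. Let
$$\cM:=L^\infty(K)\rtimes\Lambda ,$$
with its canonical trace $\tau$ and unitaries $u_\lambda$ satisfying $(u_\lambda fu_\lambda^*)(k)=f(k\cdot\lambda)$.

\begin{prop}\label{vn}
$(L^\infty(\G_\Lambda),h)\cong(\cM,\tau)$. In particular $\G_\Lambda$ is of Kac type.
\end{prop}
\pf Regard $\rho_X$ as an element of $B(\cF_\Lambda(X))\otimes C(K)$, and define unitaries in $B(\cF_\Lambda(X))\otimes\cM$ by
$$D^X:=\sum_\lambda P_{\lambda o}\otimes u_\lambda,\qquad V^X:=\rho_X\,D^X .$$
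They are natural in $X$. Let $\xi\in X(o,\lambda o)$ and $\eta\in\cF_\Lambda(Y)$. With $\lambda'$ as in (\ref{dec}) we have $k\xi\in X(o,\lambda'o)$, so (\ref{honest}) gives
$$\rho_{X\otimes Y}(k)J(\xi\otimes\eta)=k\xi\otimes\lambda'(k\cdot\lambda)\eta=J\big(\rho_X(k)\xi\otimes\rho_Y(k\cdot\lambda)\eta\big).$$
Identify $\cF_\Lambda(X)\otimes\cF_\Lambda(Y)$ with $\cF_\Lambda(X\otimes Y)$ by means of $J$. Then the last formula and (\ref{honest}) read
$$\rho_{X\otimes Y}=(\rho_X)_{13}\,D^X_{13}\,(\rho_Y)_{23}\,(D^X_{13})^*,\qquad D^{X\otimes Y}=D^X_{13}D^Y_{23}.$$
Hence $V^{X\otimes Y}=V^X_{13}V^Y_{23}$. By (A1) there is a $*$-homomorphism $\theta:\Pol(\G_\Lambda)\to\cM$ that sends the representation associated with $X$ to $V^X$.

The operator
$$(\id\otimes\tau)(V^X)=\Big(\int_K\rho_X(k)\,dk\Big)P_o$$
is the projection onto $X(o,o)^K$. It vanishes when $X$ is irreducible and nontrivial, so $\tau\circ\theta=h$. Therefore $\theta$ extends to a normal embedding of $L^\infty(\G_\Lambda)$ into $\cM$.

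It remains to see that this embedding is onto. Since $V^{X_\rho}=\rho$, its image contains all locally constant functions on $K$. It then contains the matrix entries of $D^X=\rho_X^*V^X$. Taking for $X$ the tensor powers of $S$, we obtain every $u_\lambda$.\done

\section{Approximation properties}

Both negative statements follow from one lemma. For a measure $\nu$ on $K\times K$, let $\nu^\lambda$ be its image under the map $(k,l)\mapsto(k\cdot\lambda,l\cdot\lambda)$. The norm on measures is the total variation norm.

\begin{lem}\label{rigid}
There is no net $(\nu_i)$ of Borel probability measures on $K\times K$ such that:
\begin{enumerate}
\item[(i)] every $\nu_i$ vanishes on the diagonal;
\item[(ii)] $\int|v(k)-v(l)|^2\,d\nu_i(k,l)\to0$ for every locally constant $v:K\to\{1,-1\}$;
\item[(iii)] $\|\nu_i^\lambda-\nu_i\|\to0$ for every $\lambda\in\Lambda$.
\end{enumerate}
\end{lem}
\pf Suppose that such a net exists. Let $\PP$ be the projective space of $M_2(F)/F1$. It is compact, and $G$ acts on it by conjugation. An element $g\neq e$ of $G$ is represented by a nonscalar matrix, which determines a point $[g]\in\PP$. The map $g\mapsto[g]$ is continuous and equivariant for conjugation. For $k\neq l$ put $\Theta(k,l):=[k^{-1}l]$. By (i), $m_i:=\Theta_*\nu_i$ is a probability measure on $\PP$.

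Fix $\lambda\in\Lambda$ and let
$$Z:=\{(k,l)\;:\;k\neq l,\ k^{-1}l\in K\cap\lambda K\lambda^{-1}\}.$$
The open subgroup $K\cap\lambda K\lambda^{-1}$ has finitely many left cosets in $K$. Applying (ii) to the functions that equal $-1$ on one coset and $1$ elsewhere, and using (i), we get $\nu_i(Z)\to1$.

For $(k,l)\in Z$ and $g:=k^{-1}l$ we have $l\lambda=k\lambda\,(\lambda^{-1}g\lambda)$ with $\lambda^{-1}g\lambda\in K$. By (\ref{dec}), $l\cdot\lambda=(k\cdot\lambda)\lambda^{-1}g\lambda$. Thus $\Theta(k\cdot\lambda,l\cdot\lambda)=\lambda^{-1}\Theta(k,l)$ on $Z$, and
$$\|\lambda^{-1}m_i-m_i\|\leq2\,(1-\nu_i(Z))+\|\nu_i^\lambda-\nu_i\|\to0 .$$
So a weak$^*$ cluster point $m$ of $(m_i)$ is a $\Lambda$-invariant probability measure. The space $G/\Lambda\cong K$ carries a $G$-invariant probability measure. Averaging $gm$ over it gives a $G$-invariant probability measure $\overline m$ on $\PP$.

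The matrix units $e_{12},e_{11},e_{21}$ form a basis of $M_2(F)/F1$. The element $s:=\operatorname{diag}(t,1)$ multiplies them by $t$, $1$ and $t^{-1}$ respectively. Hence for every $\zeta\in\PP$ the sequence $s^j\zeta$ converges, as $j\to\infty$, to one of the three points defined by this basis. Since $\overline m=s^j\overline m$ for all $j$, the measure $\overline m$ is concentrated on these points. One of them is therefore an atom, and its $G$-orbit must be finite.

On the other hand, conjugation by $1+be_{12}$, $b\in F$, gives
$$e_{11}\mapsto e_{11}-be_{12},\qquad e_{21}\mapsto e_{21}+b(e_{11}-e_{22})-b^2e_{12},$$
and $e_{12}$ is conjugate to $e_{21}$. So all three orbits are infinite, a contradiction.\done

\begin{prop}\label{neg}
The algebra $\cM$ has neither the Haagerup property nor the W$^*$CBAP.
\end{prop}
\pf 1) Suppose that $\cM$ has the Haagerup property, and let $(\Phi_i)$ be a net as in the definition. The GNS construction for $\Phi_i$ gives a Hilbert $\cM$-bimodule with a unit vector $\xi_i$ such that
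$$\langle\xi_i,a\xi_ib\rangle=\tau(\Phi_i(a)b),\qquad a,b\in\cM .$$
For every unitary $u\in\cM$,
\begin{equation}\label{central}
\|u\xi_i-\xi_iu\|^2=2-2\operatorname{Re}\tau(\Phi_i(u)u^*)\to0 .
\end{equation}
The left and right actions of $C(K)$ commute, so they define a representation of $C(K\times K)$. Let $\nu_i$ be the spectral measure of $\xi_i$ for this representation.

The integral in (ii) equals $\|v\xi_i-\xi_iv\|^2$, so (ii) follows from (\ref{central}). The measure $\nu_i^\lambda$ is the spectral measure of the vector $u_\lambda^*\xi_iu_\lambda$. Hence
$$\|\nu_i^\lambda-\nu_i\|\leq2\,\|u_\lambda^*\xi_iu_\lambda-\xi_i\|\to0,$$
which is (iii).

To prove (i), fix $i$ and let $\sigma_1\geq\sigma_2\geq\dots$ be the singular values of the compact operator $\Phi_i$ on $L^2(\cM)$. Take an open subgroup of $K$ of index $N$, and let $f_1,\dots,f_N$ be the indicator functions of its left cosets. The vectors $\sqrt N f_j$ are orthonormal in $L^2(\cM)$. Therefore the $\nu_i$-measure of the diagonal is at most
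$$\sum_{j=1}^N\tau(\Phi_i(f_j)f_j)\leq\frac1N\sum_{j=1}^N\sigma_j .$$
The index $N$ can be taken arbitrarily large, and $\sigma_j\to0$. This proves (i) and contradicts Lemma \ref{rigid}.

2) Suppose that $\cM$ has the W$^*$CBAP. Apply (A5) to the abelian subalgebra $L^\infty(K)$, which is normalized by the unitaries $u_\lambda$. We obtain nonnegative unit vectors $\eta_i\in L^2(K\times K)$. Put $d\nu_i:=\eta_i^2\,dk\,dl$.

Condition (i) holds because the Haar measure of $K$ has no atoms. The integral in (ii) equals $\|\eta_i-(v\otimes\overline v)\eta_i\|_2^2$, which tends to $0$. The measure $\nu_i^\lambda$ has density $\widetilde\eta_i^{\,2}$, where $\widetilde\eta_i:=\operatorname{Ad}(u_\lambda^*\otimes\overline{u}_\lambda^{\,*})\eta_i$. Hence
$$\|\nu_i^\lambda-\nu_i\|=\|\widetilde\eta_i^{\,2}-\eta_i^2\|_1\leq2\,\|\widetilde\eta_i-\eta_i\|_2\to0 .$$
This again contradicts Lemma \ref{rigid}.\done

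\noindent{\em Proof of Theorem \ref{main}:} The quantum groups $\G_A$ and $\G_\Lambda$ are defined by two fibre functors on $\cC$, so they are monoidally equivalent. They are compact matrix quantum groups by Lemma \ref{gen}, and the dimensions of their fundamental representations were computed in Sections 3 and 4. Statement a) follows from Proposition \ref{coam} and (A3). Statement b) follows from Propositions \ref{vn} and \ref{neg} together with (A4).\done

\section{Appendix}

The following published results were used above.

\medskip\noindent{\em (A1) Woronowicz duality} \cite{Wo}, \cite[Section 2.3]{NT}. Let $\cF$ be a fibre functor on a rigid $C^*$-tensor category with simple unit. There is a compact quantum group $\G$ and a unitary monoidal equivalence $X\mapsto U^X\in B(\cF(X))\otimes\Pol(\G)$ onto the category of its finite dimensional unitary representations. The operator $(\id\otimes h)(U^X)$ is the projection onto the invariant vectors, and its rank is $\dim\Mor(\one,X)$.

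Let $\mathcal B$ be a unital $*$-algebra. Suppose that $V^X\in B(\cF(X))\otimes\mathcal B$ are unitaries, natural in $X$, with
$$V^{X\otimes Y}(J\otimes1)=(J\otimes1)V^X_{13}V^Y_{23}.$$
Then there is a unital $*$-homomorphism $\theta:\Pol(\G)\to\mathcal B$ such that $(\id\otimes\theta)(U^X)=V^X$.

\medskip\noindent{\em (A2) Kesten criterion} (Skandalis; see \cite{Ba,BMT}). Let $\G$ be a compact matrix quantum group with a fundamental representation of dimension $N$ and character $\chi$. Then $\G$ is coamenable if and only if $N$ belongs to the spectrum of $\operatorname{Re}\chi$ in $L^\infty(\G)$.

\medskip\noindent{\em (A3) Coamenability} (see \cite{Br,DFSW}). The dual of a coamenable compact quantum group is amenable, has the Haagerup property and is weakly amenable with constant $1$.

\medskip\noindent{\em (A4) The Kac case.} Let $\G$ be a compact quantum group of Kac type. If its dual has the Haagerup property, then so does $L^\infty(\G)$ \cite{DFSW}. If its dual is weakly amenable, then $L^\infty(\G)$ has the W$^*$CBAP \cite{KR}.

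\medskip\noindent{\em (A5) Weak compactness} (Ozawa \cite[Theorem B]{Oz}). Let $\cM$ be a finite von Neumann algebra with the W$^*$CBAP, and let $P\subset\cM$ be an amenable von Neumann subalgebra. There is a net of unit vectors $\eta_i\in L^2(P\,\overline\otimes\,\overline P)_+$ such that
$$\|\eta_i-(v\otimes\overline v)\eta_i\|_2\to0,\qquad \|\eta_i-\operatorname{Ad}(u\otimes\overline u)\eta_i\|_2\to0$$
for every unitary $v\in P$ and every unitary $u\in\cM$ that normalizes $P$.

\end{document}
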